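\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
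\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\h}{\mathfrak h}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\vs}{v^{\#}}

\title[Duality without Legendre transforms]{Duality for barotropic, quantum and Korteweg fluids without Legendre transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vorotnikov recently set up a duality scheme of Brenier's type for a class of equations that contains the barotropic Euler, quantum Euler and Euler--Korteweg systems. We give short proofs, in the same generality, of his three theorems: consistency, the Dafermos principle, and solvability of the dual problem without a duality gap. A dual solution is obtained from a single Hahn--Banach extension of the entropy cost. The other two theorems follow from one relative entropy identity, in which the time weight is allowed to vanish. This also gives consistency up to the final time and upgrades the Dafermos principle to weak-strong uniqueness. One energy balance covers all three fluid models.
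\end{abstract}
\maketitle

\textbf{MSC [2020] 35Q35, 49N15, 76N10}

\section{Introduction}

The weak formulation of an inviscid fluid model seldom determines the motion, even when an energy inequality is imposed \cite{DS10,DFM15}. One way of choosing among the candidates is to compare their \emph{total entropies}, by which we mean the convex integral that smooth solutions conserve. Dafermos \cite{Daf73} proposed to prefer the solution whose total entropy decreases fastest. Brenier \cite{Br18} minimized its time integral instead. He found that the dual of this problem is a concave maximization from which smooth solutions can be recovered for short times. See \cite{V22,ASZ24} for further developments, and \cite{V25} for the time weights that make long intervals accessible.

In \cite{V26}, Vorotnikov carried this programme over to constrained systems
\[
\p_t v=L(\F(v)),\qquad \A v=0,
\]
where $\F$ is a convex matrix function and $L,\A$ are linear operators. Barotropic, quantum and Korteweg fluids are all of this form. His theory consists of three theorems. A strong solution generates an explicit dual maximizer \cite[Theorem 3.2]{V26}. A subsolution cannot get ahead of a strong solution in dissipating entropy \cite[Theorem 3.5]{V26}. The dual problem is solvable, and its value is that of the relaxed primal problem \cite[Theorem 4.1]{V26}. In this paper we prove all three by simpler means.

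The existence proof in \cite{V26} splits the primal problem into two extended-valued convex functionals. It computes their Legendre transforms, one of them through biconjugation, and invokes the Fenchel--Rockafellar theorem. We need none of these steps. The cost of a subsolution is a \emph{linear} functional $\ell$, and a dual variable is the same thing as a difference $f-\ell$, where $f$ is a continuous linear functional that agrees with $\ell$ on a certain subspace. Any such $f$ that is dominated by the right multiple of a Minkowski gauge is optimal. Attainment, equality of the values and positivity of the dual measure then follow together. The gauge is the textbook device behind the separation theorems \cite[Chapter 1]{Brezis}, and we centre it at the strict subsolution found in \cite{V26}. Dominated extensions serve a related purpose, the construction of Reynolds defects, in \cite{ELW26}.

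For consistency we use the same maximizer and the same tangent inequality for $\F$ as \cite{V26}. However, we expand the Lagrangian around the strong solution, so that the dual functional never has to be evaluated. The outcome is an exact identity, \eqref{e:id} below, valid for weights that may vanish. This removes most of the proof of the Dafermos principle. In \cite{V25,V26} that proof poses the variational problem anew on a shorter interval, with a weight $e^{-\gamma t}$, and shows that for large $\gamma$ an early entropy deficit outweighs whatever happens later. We take a weight that is zero at later times, and there is nothing to estimate. The conclusion is also stronger: the subsolution must coincide with the strong solution.

Identity \eqref{e:id} belongs to the relative entropy method of Dafermos and DiPerna \cite{Daf79,DP79}. Weak-strong uniqueness by that method is well known for particular models, see \cite{BDS11,GLT17,BGL19,BT22}. For the incompressible Euler equations, Armegioiu \cite{Arm26} also relates weighted relative energy inequalities to Brenier's duality.

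Section \ref{s:frame} recalls the definitions. Consistency and the Dafermos principle are proved in Section \ref{s:dual}, and existence in Section \ref{s:ex}. Section \ref{s:app}, on which these proofs do not depend, treats the three fluid models by one computation. No result of \cite{V26} is assumed.

\subsection*{Notation}
We put $\Omega=\mathbb T^d$, $Q=[0,T]\times\Omega$ and $X=C(\Omega)$. Symmetric $N\times N$ matrices form the space $\R^{N\times N}_s$, which carries the Frobenius product $A:B$ and the order of quadratic forms. By the Riesz theorem, bounded linear functionals on $C(Q;\R^m)$ are finite $\R^m$-valued Radon measures; the pairing is written $\la\cdot,\cdot\ra$. A bounded function $g$ is identified with the measure $g\,dx\,dt$. A matrix-valued measure $\sigma$ is positive semidefinite, $\sigma\ge0$, exactly when $\la\Phi,\sigma\ra\ge0$ for every continuous $\Phi\ge0$.

\section{Basic framework}\label{s:frame}

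The notions in this section are those of \cite[Section 2]{V26}, except that we admit more weights.

\begin{setting}\label{setting}
The map $\F:\dom\F\subset\R^n\to\R^{N\times N}_s$ is convex for the matrix order, and $\F\ge0$. Its domain is convex, with nonempty interior $\cO$, and $\F$ is $C^1$ in $\cO$. The \emph{entropy} $\K:=\frac12\tr\F$ is strictly convex in $\cO$. The closed linear operators
\[
L:D(L)\subset X_s^{N\times N}\to X^n,\qquad \A:D(\A)\subset X^n\to X^Z
\]
are differential or integral operators in $x$, taken on their natural domains. They act on time-dependent fields at each fixed time. Given $v_0\in C(\Omega;\cO)\cap\ker\A$, we consider the problem
\begin{equation}\label{e:pde}
\p_tv=L(\F(v)),\qquad \A v=0,\qquad v(t,x)\in\dom\F,\qquad v(0)=v_0.
\end{equation}
\end{setting}

For $v\in\cO$, the \emph{sharp variable} is $\vs:=\nabla\K(v)$, that is,
\begin{equation}\label{e:sharpvar}
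\vs_l=\tfrac12\,\p_l\F(v):I,\qquad l=1,\dots,n.
\end{equation}
Let $\cZ:=C(Q;\R^n)\times C(Q;\R_s^{N\times N})$, normed by the larger of the two uniform norms. In this space we single out the point $y_0:=(v_0,0)$ and the sets
\begin{align*}
\cC&:=\{(z,M)\in\cZ:\ z\in\dom\F\text{ and }\F(z)\le M\text{ in }Q\},\\
\cG&:=\{(z,M)\in\cC:\ \F(z)=M\},\\
W&:=\{(L\Psi,\p_t\Psi):\ \Psi\text{ smooth},\ \Psi(0)=0,\ \A L\Psi=0\}.
\end{align*}
The set $\cC$ is convex, and $W$ is a linear subspace. The dual variables are the elements of its annihilator $W^\perp$. These are the pairs of finite measures $\mu=(E,B)$ such that $\la L\Psi,E\ra+\la\p_t\Psi,B\ra=0$ for all $\Psi$ as above.

\begin{definition}[Subsolutions and weak solutions]
A \emph{subsolution} of \eqref{e:pde} is a point $y=(z,M)\in\cC$ such that $\la y-y_0,\mu\ra=0$ for every $\mu\in W^\perp$. If moreover $y\in\cG$, then $z$ is a \emph{weak solution}.
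\end{definition}

The total entropies of a subsolution and of the datum are
\[
\tilde K(t):=\frac12\int_\Omega\tr M(t,x)\,dx,\qquad K_0:=\int_\Omega\K(v_0)\,dx.
\]

\begin{conv}[Weight]
A \emph{weight} is a bounded measurable function $\h\ge0$ on $[0,T]$, and $\Hh(t):=\int_t^T\h(s)\,ds$. The weights of \cite{V26} are the smooth ones with $\inf\h>0$.
\end{conv}

\begin{definition}[Strong solutions]\label{d:strong}
A weak solution $v\in C(Q;\cO)$ is \emph{$\h$-strong} if the following conditions hold.
\begin{enumerate}
\item Its total entropy $K(t):=\int_\Omega\K(v(t,x))\,dx$ equals $K_0$ for all $t$.
\item For some multiplier $\pi$, the expressions $\p_t(\Hh\vs)$, $\Hh L^*\vs$, $\Hh\pi$ and $\Hh\A^*\pi$ are finite measures on $Q$, and
\begin{equation}\label{e:sharp}
\h\vs_l+\p_t(\Hh\vs)_l+\p_l\F(v):\Hh L^*\vs=(\Hh\A^*\pi)_l,\qquad l=1,\dots,n.
\end{equation}
\item There is a constant $c\ge0$ such that $\Hh L^*\vs\ge-cI$.
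\end{enumerate}
A \emph{strong solution} is one that is $\h$-strong for some weight with $\inf\h>0$.
\end{definition}

The measures in (2) are understood by duality:
\begin{equation}\label{e:ibp}
\begin{gathered}
\la\phi,\p_t(\Hh\vs)\ra=-\la\p_t\phi,\Hh\vs\ra,\qquad
\la\Phi,\Hh L^*\vs\ra=\la L\Phi,\Hh\vs\ra,\\
\la\psi,\Hh\A^*\pi\ra=\la\A\psi,\Hh\pi\ra.
\end{gathered}
\end{equation}
Here $\phi$ and $\Phi$ are smooth, $\phi(0)=0$, and $\psi$ is in the domain of $\A$. By density, the first identity extends to all $\phi\in C^1([0,T];X^n)$ with $\phi(0)=0$.

\section{Duality}\label{s:dual}

Fix a weight. For $y=(z,M)\in\cZ$ and $\mu=(E,B)\in W^\perp$, the cost and the Lagrangian are
\[
\ell(y):=\tfrac12\la M,\h I\ra,\qquad
\Lambda(y,\mu):=\ell(y)+\la y-y_0,\mu\ra=\la z-v_0,E\ra+\la M,\tfrac12\h I+B\ra.
\]
The primal and dual values, and their relaxed versions, are
\[
\cI:=\inf_{\cG}\sup_{W^\perp}\Lambda,\qquad
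\cJ:=\sup_{W^\perp}\inf_{\cG}\Lambda,\qquad
\tilde\cI:=\inf_{\cC}\sup_{W^\perp}\Lambda,\qquad
\tilde\cJ:=\sup_{W^\perp}\inf_{\cC}\Lambda.
\]
Because $W^\perp$ is a linear space, $\cI$ is the infimum of $\ell$ over weak solutions and $\tilde\cI$ is its infimum over subsolutions. From $\cG\subset\cC$ and $\sup\inf\le\inf\sup$ we get
\begin{equation}\label{e:order}
\tilde\cJ\le\tilde\cI\le\cI,\qquad \tilde\cJ\le\cJ\le\cI.
\end{equation}
A \emph{dual maximizer} is a pair $\mu=(E,B)\in W^\perp$ with $\h I+2B\ge0$ and $\inf_\cC\Lambda(\cdot,\mu)=\tilde\cJ$.

Given $v\in C(Q;\cO)$, we compare a point $y=(z,M)\in\cC$ with $(v,\F(v))$ by means of the continuous matrix field
\[
R(y):=M-\F(v)-\sum_{l=1}^n(z_l-v_l)\,\p_l\F(v).
\]
We have $R(y)\ge0$, since $M\ge\F(z)$ and each of the convex functions $\eta\cdot\F\eta$, $\eta\in\R^N$, lies above its tangent plane at $v$.

\begin{theorem}[Consistency]\label{t:cons}
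Let $v$ be an $\h$-strong solution, put
\[
E_+:=\p_t(\Hh\vs)-\Hh\A^*\pi,\qquad B_+:=\Hh L^*\vs,\qquad \sigma:=\tfrac12\h I+B_+,
\]
and suppose that $\sigma\ge0$. Then $\cI=\cJ=\tilde\cI=\tilde\cJ=\Hh(0)K_0$, the pair $\mu_+=(E_+,B_+)$ is a dual maximizer, and
\begin{equation}\label{e:id}
\Lambda(y,\mu_+)=\Hh(0)K_0+\la R(y),\sigma\ra\qquad\text{for all }y\in\cC.
\end{equation}
Furthermore, every smooth $\psi$ with $\A\psi=0$ and with support in $\{\Hh>0\}\times\Omega$ satisfies
\begin{equation}\label{e:inv}
\la\psi,\vs\ra=-\Big\la\int_0^t\frac{\psi(s,\cdot)}{\Hh(s)}\,ds,\ E_+\Big\ra.
\end{equation}
\end{theorem}

When $\inf\h>0$, the support condition just says that $\psi$ vanishes near $t=T$.

\begin{proof}
If $\phi(0)=0$ and $\A\phi=0$, then $\la\phi,E_+\ra=-\la\p_t\phi,\Hh\vs\ra$ by \eqref{e:ibp}. The choice $\phi=\int_0^t\psi/\Hh\,ds$ gives \eqref{e:inv}. The choice $\phi=L\Psi$, with $\Psi$ as in the definition of $W$, gives
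\[
\la L\Psi,E_+\ra=-\la L\p_t\Psi,\Hh\vs\ra=-\la\p_t\Psi,B_+\ra,
\]
so $\mu_+\in W^\perp$.

At the subsolution $(v,\F(v))$, the affine function $\Lambda(\cdot,\mu_+)$ therefore takes the value $\int_0^T\h K\,dt=\Hh(0)K_0$. By \eqref{e:sharpvar}, equation \eqref{e:sharp} reads $(E_+)_l=-\p_l\F(v):\sigma$. Hence
\[
\Lambda(y,\mu_+)-\Hh(0)K_0=\la z-v,E_+\ra+\la M-\F(v),\sigma\ra=\la R(y),\sigma\ra,
\]
which is \eqref{e:id}. The last pairing is nonnegative and $v$ is a weak solution, so
\[
\Hh(0)K_0\le\inf_\cC\Lambda(\cdot,\mu_+)\le\tilde\cJ\le\cI\le\ell(v,\F(v))=\Hh(0)K_0.
\]
Together with \eqref{e:order}, this proves the theorem.
\end{proof}

The hypothesis $\sigma\ge0$ can be arranged by a change of weight, which is only a matter of the Leibniz rule.

\begin{lemma}[Adapting the weight]\label{l:weight}
Let $v$ be $\h$-strong, and let $\chi\ge0$ be a Lipschitz function of $t$ such that $\h_1:=\chi\h-\chi'\Hh\ge0$. Then $v$ is $\h_1$-strong, and the corresponding measure $\sigma_1$ satisfies $\sigma_1\ge(\frac12\h_1-c\chi)I$.
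\end{lemma}

\begin{proof}
We have $\Hh_1=\chi\Hh$. Set $\p_t(\Hh_1\vs):=\chi\p_t(\Hh\vs)+\chi'\Hh\vs$, and multiply the other three measures in Definition \ref{d:strong} by $\chi$. The new identities \eqref{e:ibp} are the old ones tested with $\chi\phi$, $\chi\Phi$ and $\chi\psi$; to justify these tests, approximate $\chi$ in $W^{1,1}(0,T)$ by smooth functions. The new equation \eqref{e:sharp} is the old one multiplied by $\chi$. Finally, $\Hh_1L^*\vs\ge-c\chi I$.
\end{proof}

Let $v$ be a strong solution, so that $m:=\inf\h>0$. Fix an integer $k>2c/m$, and for $0<\tau\le T$ take
\[
\chi(t):=(\tau-t)_+^k.
\]
Since $\Hh(t)\ge m(\tau-t)$, we have $-\chi'\Hh\ge km\chi\ge2c\chi$. The lemma thus provides a weight for which
\begin{equation}\label{e:cut}
\h_1>0\ \text{ on }[0,\tau),\qquad \h_1=0\ \text{ on }(\tau,T],\qquad \sigma_1\ge\tfrac m2\chi I.
\end{equation}

\begin{remark}[Large time intervals]\label{r:large}
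With $\tau=T$, Theorem \ref{t:cons} applies to every strong solution on its whole interval $[0,T]$, and \eqref{e:inv} holds for all admissible $\psi$ vanishing near $t=T$.

The lemma also yields the statement of \cite[Remark 3.3]{V26}, where the weight is $e^{-\gamma t}$ and the interval is $[0,T_1]$, $T_1<T$. Take $\gamma>2c/\Hh(T_1)$ and $\chi=(e^{-\gamma t}-e^{-\gamma T_1})_+/(\gamma\Hh)$. Then $\h_1=e^{-\gamma t}\mathbf 1_{[0,T_1]}\ge2c\chi$, so $\sigma_1\ge0$, and all the new measures are carried by $[0,T_1]\times\Omega$. The test fields in \eqref{e:ibp} extend from this cylinder to $Q$, and its dual variables extend by zero. Hence $v$ satisfies the hypotheses of Theorem \ref{t:cons} on $[0,T_1]$.
\end{remark}

\begin{theorem}[Dafermos principle]\label{t:daf}
Let $v$ be a strong solution, $y=(z,M)$ a subsolution, and $0<\tau\le T$. If $\tilde K\le K$ on $(0,\tau)$, then $z=v$ and $M=\F(v)$ on $[0,\tau]\times\Omega$.

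In particular, there are no times $0\le t_0<t_1\le T$ such that $\tilde K\le K$ on $(0,t_0]$ and $\tilde K<K$ on $(t_0,t_1)$.
\end{theorem}

\begin{proof}
Apply \eqref{e:id} with the weight \eqref{e:cut}. On a subsolution the Lagrangian equals the cost, so
\[
0\ge\int_0^\tau\h_1(\tilde K-K_0)\,dt=\la R(y),\sigma_1\ra\ge\frac m2\int_Q\chi\tr R(y)\,dx\,dt.
\]
As $R(y)\ge0$ is continuous, it vanishes on $[0,\tau]\times\Omega$. At each point of this cylinder we get
\[
\K(z)\le\tfrac12\tr M=\K(v)+\nabla\K(v)\cdot(z-v).
\]
The convex function $\K$ is then affine on the segment from $v$ to $z$. It is strictly convex near $v$, so $z=v$, and $R(y)=0$ becomes $M=\F(v)$. For the last assertion take $\tau=t_1$.
\end{proof}

\section{Existence and absence of a duality gap}\label{s:ex}

We use the Hahn--Banach theorem in its basic form \cite[Theorem 1.1]{Brezis}: if $p$ is a sublinear function on a real vector space, then a linear functional that is bounded above by $p$ on a subspace has a linear extension that is bounded above by $p$ everywhere.

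\begin{theorem}[Existence and absence of a duality gap]\label{t:ex}
Suppose that $L(I)=0$. Then for every $v_0\in C(\Omega;\cO)\cap\ker\A$ and every weight a dual maximizer exists, and
\[
0\le\tilde\cI=\tilde\cJ<+\infty.
\]
\end{theorem}

\begin{proof}
Choose $\varepsilon\in(0,1]$ so that the closed $\varepsilon$-neighbourhood of the compact set $v_0(\Omega)$ lies in $\cO$, and choose $C$ so that $\F\le(C-1)I$ there. Then $\cC$ contains the ball of radius $\varepsilon$ about $y_*:=(v_0,CI)$. Taking $\Psi=CtI$, we see that $y_*-y_0\in W$. Hence all points of $\cC\cap(y_*+W)$ are subsolutions. Since $\ell\ge0$ on $\cC$, this gives $0\le\tilde\cI\le\ell(y_*)$. Put
\[
\delta:=\ell(y_*)-\tilde\cI\ge0,\qquad p(y):=\inf\{s>0:\ y_*-y/s\in\cC\}.
\]
The function $p$ is the gauge of the convex set $y_*-\cC$, so it is sublinear, and $0\le p(y)\le\|y\|/\varepsilon$.

If $w\in W$ and $y_*-w/s\in\cC$, then this point is a subsolution. Its cost is at least $\tilde\cI$, which means that $\ell(w)\le\delta s$. Thus $\ell\le\delta p$ on $W$. Extend $\ell|_W$ to a linear functional $f\le\delta p$ on $\cZ$. It is bounded, so
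\[
\mu=(E,B):=f-\ell
\]
is a pair of finite measures, and $\mu\in W^\perp$. For $y\in\cC$ we have $p(y_*-y)\le1$, whence
\[
\Lambda(y,\mu)=\ell(y)+\la y-y_*,\mu\ra=\ell(y_*)-f(y_*-y)\ge\ell(y_*)-\delta=\tilde\cI.
\]
By \eqref{e:order}, it follows that $\inf_\cC\Lambda(\cdot,\mu)=\tilde\cJ=\tilde\cI$. Finally, for continuous $\Phi\ge0$ we have $p(0,-\Phi)=0$, and so $\la\Phi,\frac12\h I+B\ra=f(0,\Phi)\ge0$.
\end{proof}

\section{Applications to compressible fluid models}\label{s:app}

We keep the variables and the pressure laws of \cite[Section 5]{V26}, but handle the three models together.

\begin{assumption}
The internal energy $U\in C([0,\infty))$ is smooth on $(0,\infty)$, with $U''>0$. The pressure $P(\rho):=\rho U'(\rho)-U(\rho)+U(0)\ge0$, with $P(0)=0$, is continuous and convex, and $2U-dP$ is convex. Adding an affine function to $U$ leaves $P$ unchanged, and in this way we arrange that $2U-dP-\rho\ge0$.
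\end{assumption}

For $\nu\ge1$ and $v=(q,G,\xi,\rho)\in\R^d\times\R^d\times\R\times\R_+$, consider the system
\begin{equation}\label{e:fluid}
\begin{aligned}
\p_tq&=-\di\Big(\frac{q\otimes q}{\rho}+S\Big),&\qquad \p_t\rho&=-\di q,\\
\p_t\xi&=g:=-\nu\di\frac{\xi q}{\rho}+(\nu-1)\frac{q\cdot G}{\rho},&\qquad \p_tG&=\nabla g,
\end{aligned}
\end{equation}
with the constraint $\A v:=\nabla\xi-G=0$ and the stress
\[
S:=\frac{G\otimes G}{\rho}+\Big[P(\rho)+(\nu-1)\frac{|G|^2+\xi^2}{\rho}-\nu\di\frac{\xi G}{\rho}\Big]I.
\]
For $\nu>1$ this is the augmented Euler--Korteweg system of \cite{V26}, cf.\ \cite{BGL19}. There $\xi=\rho^\nu$, the capillarity is $\nu^2\rho^{2\nu-3}$, and the pressure is $P+(\nu-1)\rho^{2\nu-1}$. The quantum Euler system is the case $\nu=1$, $\xi=\rho$, with unknown $v=(q,G,\rho)$. The barotropic system is the case $\xi=0$, $G=0$, with unknown $v=(q,\rho)$ and no constraint. In each case $N=n$, $\dom\F=\{\rho>0\}\cup\{0\}$, and
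\[
\F(v):=\frac{v\otimes v}{\rho}+P(\rho)\sum_{i=1}^de_i\otimes e_i+\big(2U(\rho)-dP(\rho)-\rho\big)e_N\otimes e_N,
\]
where the first term is $0$ at $v=0$. Writing $v=(b,\rho)$, we have $\K=|b|^2/(2\rho)+U(\rho)$.

\begin{proposition}
Each of the three models fits Setting \ref{setting}, with $\cO=\{\rho>0\}$ and $L(I)=0$. It is conservative, in the sense that
\begin{equation}\label{e:conserv}
\int_\Omega\vs\cdot L(\F(v))\,dx=0\qquad\text{for all smooth }v:\Omega\to\cO\text{ with }\A v=0.
\end{equation}
Its smooth solutions with $\rho>0$ are strong solutions.
\end{proposition}

\begin{proof}
The functions $(\eta\cdot v)^2/\rho=\sup_{s\in\R}(2s\,\eta\cdot v-s^2\rho)$, $P$ and $2U-dP-\rho$ are convex and nonnegative, hence so is $\F$. The Hessian of $\K$ in a direction $(\beta,r)\ne0$ is $|\beta-rb/\rho|^2/\rho+U''r^2>0$. The right-hand sides of \eqref{e:fluid} arise by applying a differential operator $L$ with constant coefficients to the entries of $\F(v)$. The only undifferentiated term is a multiple of $q\cdot G/\rho$, which is a sum of off-diagonal entries. Thus $L(I)=0$.

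To prove \eqref{e:conserv}, let a dot denote the derivative in the direction $\dot v=L(\F(v))$. Put $u=q/\rho$, $\theta=\di u$ and $Da=\dot a+u\cdot\nabla a$. Since $G=\nabla\xi$, system \eqref{e:fluid} says that
\[
D\rho=-\rho\theta,\qquad \rho Du=-\di S,\qquad D\xi=-\nu\xi\theta,\qquad DG_i=-G\cdot\p_iu-\nu\p_i(\xi\theta).
\]
For $e:=\frac12\rho|u|^2+(|G|^2+\xi^2)/(2\rho)+U(\rho)$, the chain rule gives
\begin{align*}
\dot e+\di(eu)=De+e\theta
&=-u\cdot\di S+\frac{G\cdot DG+\xi D\xi}{\rho}+\Big(\frac{|G|^2+\xi^2}{\rho}-P+U(0)\Big)\theta\\
&=-\di\Big(Su+\nu\theta\frac{\xi G}{\rho}-U(0)u\Big).
\end{align*}
This is a form of the classical energy balance with interstitial working \cite{DuS85}. It shows that $\int_\Omega\dot e\,dx=0$. In the Korteweg and barotropic cases $\K=e$. In the quantum case $\K=e-\rho/2$, and $\int_\Omega\dot\rho\,dx=0$. This proves \eqref{e:conserv}.

Now let $v$ be a smooth solution with $\rho>0$. It is a weak solution, since $\Psi=\int_0^t\F(v)\,ds$ shows that $(v,\F(v))-y_0\in W$. Its total entropy is constant by \eqref{e:conserv}, and $L^*\vs$ is bounded. As in \cite[Appendix A]{V26}, differentiate \eqref{e:conserv} in a smooth direction $a\in\ker\A$ to get
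\[
\int_\Omega\zeta\cdot a\,dx=0,\qquad\text{where }\ \zeta_l:=\p_t\vs_l+\p_l\F(v):L^*\vs.
\]
In the barotropic case this means $\zeta=0$. In the other two cases, an arbitrary smooth $a$ is brought into $\ker\A$ by adding $\A a$ to its $G$-component. Hence $\zeta=\A^*\pi$, where $-\pi$ is the $G$-component of $\zeta$. Multiplication by $\Hh$ yields \eqref{e:sharp}.
\end{proof}

Consequently, for all three models, Theorem \ref{t:ex} provides a dual maximizer for every continuous datum that satisfies the constraint and has $\rho_0>0$. Theorems \ref{t:cons} and \ref{t:daf}, together with Remark \ref{r:large}, apply to all their strong solutions, and in particular to the smooth vacuum-free ones.

\end{document}
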